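# Sharp rates and a full asymptotic expansion for the equal mitosis equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel and Martin proved that rescaled measure solutions of the equal mitosis equation with exponential growth converge to a periodic orbit at some exponential rate, under polynomial bounds on the division rate. We determine the optimal rate and give a necessary and sufficient condition for exponential convergence. We also show that the periodic orbit is the first term of an expansion in periodic modes, with real and simple decay exponents. For the division rate $cx^\gamma$ and the weight $x^{r_1}+x^{r_2}$, the exponents are $0,\gamma,2\gamma,\dots$ and the optimal rate is $\min(\gamma,1-r_1)$.

## 1. Introduction

### 1.1 Setting

We study
$$\partial_tu(t,x)+\partial_x(xu(t,x))+B(x)u(t,x)=4B(2x)u(t,2x),\qquad x>0. \tag{1}$$
Throughout, $B\ge0$ is Borel and bounded on $(0,R]$ for every $R$. Some results also use the following assumption.

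**(S)** The support of $B(x)\,dx$ in $(0,\infty)$ is $\{x>0:x\ge x_0\}$ for some $x_0\ge0$.

Put $L=\log2$. Fix $r_1<1<r_2$ and let $w(x)=x^{r_1}+x^{r_2}$. Let $\mathcal M(w)$ be the space of signed Radon measures with $\|\mu\|_w=\int w\,d|\mu|<\infty$, and let $\dot{\mathcal M}$ be the analogous space with weight $x$.

The solution with datum $\mu_0\in\dot{\mathcal M}$ is defined by $\langle\mu_t,f\rangle=\langle\mu_0,M_tf\rangle$, where $M_t$ is obtained by iterating Duhamel's formula
$$M_tf(x)=f(xe^t)e^{-\int_0^tB(xe^s)ds}+2\int_0^tB(xe^s)e^{-\int_0^sB(xe^u)du}M_{t-s}f(xe^s/2)\,ds .$$
For continuous $B$, this is the unique measure solution of (1) constructed in [GM].

For $a>0$, consider the following property.

**$(\mathrm E_a)$** There is $C$ such that every $\mu_0\in\mathcal M(w)$ admits an $L$-periodic family $(\rho_t)\subset\mathcal M(w)$ with
$$\|e^{-t}\mu_t-\rho_t\|_w\le Ce^{-at}\|\mu_0-\rho_0\|_w\qquad(t\ge0).$$

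The *optimal rate* is $a^*=\sup\{a>0:(\mathrm E_a)\text{ holds}\}$, with $\sup\emptyset=0$.

### 1.2 Previous results

The oscillations were linked to the boundary spectrum by Diekmann, Heijmans and Thieme [DHT]. Convergence to a periodic orbit, without a rate, was proved by Greiner and Nagel [GN] on a compact size interval, and by Bernard, Doumic and Gabriel [BDG] in a weighted $L^2$ space. Van Brunt, Almalki, Lynch and Zaidi [vB] solved the equation explicitly for monomial $B$.

To our knowledge, the strongest result for (1) is that of Gabriel and Martin [GM]. They assume that $B$ is continuous and satisfies (S), that $B\le K_0x^{\gamma_0}$ near $0$, and that $K_1x^{\gamma_1}\le B\le K_2x^{\gamma_2}$ near $\infty$, with all constants positive. They prove $(\mathrm E_a)$ for some computable $a>0$. For data in $\dot{\mathcal M}$ they prove weak-* convergence to a limit described by Fejér sums.

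Later general theories, such as [CGY] for mixing growth-fragmentation equations and [FGM, §9] for mitosis with more general growth speeds, obtain rates from Harris-type or compactness arguments. Those arguments do not identify the optimal rate. A higher-order expansion in norm is known for a different, explicitly solvable equation, with constant growth speed and constant division rate [GvBWZ].

### 1.3 New results

**Exponents.** Assume (S). Consider the finite matrix whose $(i,k)$ entry, for $|i|,|k|\le M$, is $\frac12\mu_L(\{2^k\})$ with $\mu_0=\delta_{2^i}$. List its eigenvalues $\lambda_0^M,\lambda_1^M,\dots$ by decreasing modulus. We prove that the limits
$$2^{-a_j}:=\lim_{M\to\infty}|\lambda_j^M| \tag{2}$$
exist and are positive. The numbers $a_0\le a_1\le\cdots$ depend only on $B$.

**Modes.** A *periodic mode* is a map
$$\mu_0\longmapsto\int\Phi(x)\sum_{k\in\mathbb Z}\Psi(2^kxe^t)\,\delta_{2^kxe^t}\;\mu_0(dx), \tag{3}$$
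where $\Phi,\Psi$ are nonzero real Borel functions with $|\Phi|\le Cw$ and $\sup_x\sum_k|\Psi(2^kx)|w(2^kx)<\infty$. It is $L$-periodic in $t$ and uniformly bounded on $\mathcal M(w)$.

The first theorem covers every division rate considered in [GM].

**Theorem 1.** Assume (S), $B(x)\to0$ as $x\to0$, and $B(x)\to\infty$ as $x\to\infty$. Then $0=a_0<a_1<a_2<\cdots\to\infty$, and the following hold.

1. The optimal rate is $a^*=\min(a_1,\,1-r_1)$.
2. There are periodic modes $\mu_0\mapsto\rho_t^{(j)}$, one for each $a_j<1-r_1$, such that for every $0\le a<1-r_1$,
$$\Big\|e^{-t}\mu_t-\sum_{j:\,a_j\le a}e^{-a_jt}\rho^{(j)}_t\Big\|_w\le C_ae^{-at}\|\mu_0\|_w\qquad(t\ge0). \tag{4}$$
3. Let $\gamma>0$. If $B(2x)\ge2^\gamma B(x)$ for all $x$, then $a_j\ge j\gamma$ for all $j$, and $(\mathrm E_a)$ holds with $a=\min(\gamma,1-r_1)$. If $B(2x)\le2^\gamma B(x)$ for all $x$, then $a_j\le j\gamma$ for all $j$.

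In particular, for $B(x)=cx^\gamma$ we have $a_j=j\gamma$, and $(\mathrm E_a)$ holds if and only if $a\le\min(\gamma,1-r_1)$.

Since $r_1$ is arbitrary, solutions with compactly supported data have an expansion to every order.

The next theorem includes bounded division rates. Put $B_0=\limsup_{x\to0}B(x)$, $B_\infty=\liminf_{x\to\infty}B(x)\in[0,\infty]$, and
$$\kappa=\min\Big\{(1-r_1)-(2^{1-r_1}-1)B_0,\ \ (1-2^{1-r_2})B_\infty-(r_2-1)\Big\}.$$

**Theorem 2.**

1. If $\kappa>0$, then $a^*>0$. If also (S) holds, then $a_0=0$, the $a_j$ below $\kappa$ are distinct and can accumulate only at $\kappa$, the expansion (4) holds for all $0\le a<\kappa$, and $a^*\ge\min(a_1,\kappa)$.
2. Suppose $B$ has limits at $0$ and at $\infty$, the latter possibly infinite. Then $a^*>0$ if and only if $\kappa>0$. In that case $a^*\le\kappa$, and $a^*=\min(a_1,\kappa)$ under (S).
3. Suppose again that the limits exist. At each time $t$, every finite linear combination of periodic modes is at distance at least $e^{-\kappa t}$ from $\mu_0\mapsto e^{-t}\mu_t$ in operator norm. So the remainder in (4) cannot decay faster than $e^{-\kappa t}$.

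The two expressions defining $\kappa$ are concave in $1-r_1$ and $r_2-1$ respectively. Hence, when the limits exist:

- exponential convergence holds for *some* $r_1<1<r_2$ if and only if $B_0<1/\log2<B_\infty$;
- it holds for *all* $r_1<1<r_2$ if and only if $B_0=0$ and $B_\infty=\infty$.

The following criterion needs neither (S) nor any asymptotic assumption on $B$.

**Theorem 3.** Let $a\ge0$. Then $a<a^*$ if and only if there is a locally Lipschitz function $g$ with $0\le g(x)\le Cw(x)/x$ for some $C$ and
$$xg'(x)+(a-B(x))g(x)+B(x/2)g(x/2)\le-w(x)/x\quad\text{a.e.} \tag{5}$$
In particular, the case $a=0$ characterizes exponential convergence.

Finally, we replace weak-* convergence in $\dot{\mathcal M}$ by norm convergence, under a necessary and sufficient condition.

**Theorem 4.** Assume (S). The following are equivalent.

1. There is a measure $\nu\ge0$ with $\int x\,d\nu=1$ such that $e^t\nu$ is a solution.
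2. Every $\mu_0\in\dot{\mathcal M}$ admits an $L$-periodic family $(\rho_t)$ with $\|e^{-t}\mu_t-\rho_t\|_{\dot{\mathcal M}}\to0$.

In that case $\nu$ is unique and has a continuous density $\mathcal U$. The limit $\rho_t$ is given by (3) with $\Phi(x)=x$ and $\Psi(x)=Lx\,\mathcal U(x)$.

We do not estimate the constants $C_a$ in (4), and we do not study subexponential rates.

**Other growth speeds.** The results transfer to any positive locally Lipschitz speed $c$ with $c(2x)=2c(x)$. Put $\lambda=L/\int_1^2dz/c(z)$ and $\xi(x)=\exp(\lambda\int_1^xdz/c(z))$. Then $\xi(2x)=2\xi(x)$, and $\xi(x)$ is comparable to $x$. In the variables $(\lambda t,\xi)$ the equation becomes (1) with division rate $B/\lambda$.

### 1.4 Method and credits

The Markov rescaling, the restriction to dyadic lattices and the Lyapunov function come from [GM]. We add two ingredients.

First, dyadic differences of dual solutions evolve under another *positive* semigroup. This is in the spirit of the antiderivative method of [PR, LP] and of intertwinings for birth–death processes [CJ].

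Second, both semigroups are totally nonnegative on each lattice, by the argument of Karlin and McGregor [KM]. This lets us adapt the compound-matrix method of Gantmacher and Krein [GK] and compare the two spectra.

A threshold analogous to $1/\log 2$ is familiar from generation-by-generation cell cycle models [TH].

## 2. Two positive semigroups

Put $y=\log x$, $b(y)=B(e^y)$, $p=1-r_1>0$, $q=r_2-1>0$, and
$$V(y)=e^{-py}+e^{qy}=w(x)/x\ge1 .$$
Let $\mathcal B_V$ be the space of Borel functions with $\sup|f|/V<\infty$. Let $\mathcal X$ be the larger class for which $|f|/V$ is bounded on each half-line $(-\infty,R]$.

A *fibre* is a coset of $\Lambda=L\mathbb Z$. Each row of every kernel $K$ below is supported in a fibre. The norm of $K$, both on $\mathcal B_V$ and on measures with weight $V$, is
$$\|K\|=\sup_y\frac1{V(y)}\sum_z|K(y,z)|V(z).$$

A *path* from $y$, of duration $t$ and with jump times $0<s_1<\dots<s_m<t$, is the function $\omega(s)=y+s-L\,\#\{i:s_i\le s\}$. Let $d\ge0$ be Borel and bounded on left half-lines. Give the path the weight
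$$\exp\Big(-\int_0^tb(\omega(s))\,ds\Big)\prod_{i=1}^md(\omega(s_i-))\;ds_1\cdots ds_m. \tag{6}$$
Let $T^d_t(y,z)$ be the total weight of the paths from $y$ to $z=y+t-mL$, and put $T_t^df(y)=\sum_zT_t^d(y,z)f(z)$.

We have $T^d_t(y,y+t-mL)\le(Dt)^m/m!$, where $D=\sup_{(-\infty,y+t]}d$. Also $V(z-mL)\le2^{pm}V(z)$. So $T_t^d$ preserves $\mathcal X$. Cutting paths at a fixed time gives the semigroup property.

For $f\in\mathcal X$ put $v(t,z)=T^d_tf(z-t)$. Cutting at the first jump gives
$$v(t,z)=f(z)e^{-\int_0^tb(z-u)du}+\int_0^td(z-s)\,e^{-\int_s^tb(z-u)du}\,v(s,z-L)\,ds .$$
Thus, for every $z$ and almost every $t$,
$$\partial_tv(t,z)=-b(z-t)v(t,z)+d(z-t)v(t,z-L). \tag{7}$$

**Lemma 5 (comparison).** Let $v(t,z)$ be locally absolutely continuous in $t$, with $|v|/V$ bounded on each set $[0,t_0]\times(-\infty,R]$. If $v(0,\cdot)\le0$ and (7) holds with $\le$, then $v\le0$.

*Proof.* Integration gives $v_+(t,z)\le D\int_0^tv_+(s,z-L)\,ds$, where $D=\sup_{(-\infty,z]}d$. Iterating, $v_+(t,z)\le C(2^pDt)^mV(z)/m!$, which tends to $0$. ∎

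In particular, solutions of (7) in this class are unique. Write $\mathcal L_dg=g'-bg+d\,g(\cdot-L)$. Comparison with $e^{\lambda t}g(z-t)$ shows that, for locally Lipschitz $g\in\mathcal X$,
$$\mathcal L_dg\le\lambda g\ \text{ a.e.}\quad\Longrightarrow\quad T^d_tg\le e^{\lambda t}g. \tag{8}$$

Define
$$P_t=T_t^{\,b},\qquad Q_t=T_t^{\,b(\cdot-L)},\qquad\nabla f=f-f(\cdot-L).$$
In logarithmic variables $M_t=T_t^{2b}$, so $M_t(y,z)=2^mP_t(y,z)=e^{y+t-z}P_t(y,z)$. Let $m_t$ be the image of $e^{-t}x\,\mu_t(dx)$ under the logarithm. Then
$$m_t=m_0P_t,\qquad \|e^{-t}\mu_t\|_w=\int V\,d|m_t|=:\|m_t\|_V .$$
The $\dot{\mathcal M}$ norm becomes the total variation norm. From now on we work with $P_t$.

For $g\in\mathcal B_V$, let $Jg$ be the function that vanishes on $[0,L)$ and satisfies $\nabla Jg=g$. Explicitly, for $y\in[0,L)$ and $k\ge1$,
$$Jg(y+kL)=\sum_{i=1}^kg(y+iL),\qquad Jg(y-kL)=-\sum_{i=0}^{k-1}g(y-iL).$$
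Since $p,q>0$, summing geometric series shows that $J$ is bounded on $\mathcal B_V$. So is $\nabla$. For $f\in\mathcal B_V$, the function $f-J\nabla f$ is bounded and $L$-periodic.

**Lemma 6.**

1. If $f$ is bounded and $L$-periodic, then $P_tf=f(\cdot+t)$. In particular, $P_t$ is Markov.
2. $\nabla P_t=Q_t\nabla$ on $\mathcal X$.
3. $\|P_t\|$ and $\|Q_t\|$ are locally bounded in $t$.

*Proof.* For $d=b$, equation (7) reads $\partial_tv(t,z)=-b(z-t)\nabla v(t,z)$. A periodic function independent of $t$ solves it, which proves 1.

Subtracting the equations at $z$ and $z-L$ gives
$$\partial_t\nabla v(t,z)=-b(z-t)\nabla v(t,z)+b(z-t-L)\nabla v(t,z-L).$$
This is (7) with $d=b(\cdot-L)$, so uniqueness proves 2.

Finally,
$$\mathcal L_bV=V'+b\,(V(\cdot-L)-V). \tag{9}$$
The factor multiplying $b$ is at most $2^pV$, and it is negative for large $y$. Hence $\mathcal L_bV\le cV$ for some $c$, and (8) gives $\|P_t\|\le e^{ct}$. The bound for $Q_t$ follows from $Q_t=\nabla P_tJ$. ∎

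The kernel $P_L$ is a Markov chain on each fibre. Since $P_L(y,y+L)>0$ for all $y$, every closed class contains all large points of its fibre. So each fibre has at most one closed irreducible class, and therefore **at most one invariant probability**.

Let $\mathsf P,\mathsf Q$ be the matrices $P_L,Q_L$ restricted to $\Lambda$. This one fibre controls all the others. Given $y$ and $t\ge L$, choose $s\in[0,L)$ with $y+s\in\Lambda$, and write $t=s+nL+s'$ with $s'\in[0,L)$. Then
$$P_t(y,\cdot)=P_s(y,\cdot)\,\mathsf P^nP_{s'},\qquad Q_t(y,\cdot)=Q_s(y,\cdot)\,\mathsf Q^nQ_{s'}. \tag{10}$$

## 3. The optimal rate

**Proposition 7.** For $a>0$, the following are equivalent:

- $(\mathrm E_a)$;
- $\sup_te^{at}\|Q_t\|<\infty$;
- $\sup_n2^{an}\|\mathsf Q^n\|<\infty$.

When they hold, $P_{nL}$ converges in norm to a kernel $\Pi$, whose row at $y$ is the invariant probability of the fibre of $y$. Moreover $\|P_t-\Pi P_t\|\le Ce^{-at}$.

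*Proof.* The last two conditions are equivalent by (10) and Lemma 6.

Assume they hold. Since $P_L$ fixes periodic functions,
$$P_{(n+1)L}-P_{nL}=(P_L-1)J\nabla P_{nL}=(P_L-1)JQ_{nL}\nabla .$$
These norms are summable, so $P_{nL}$ converges to a Markov kernel $\Pi$ with invariant rows. The kernel $\Pi$ is a projection, commutes with $P_t$, and fixes periodic functions. Also $\Pi P_t$ is $L$-periodic. Therefore
$$P_t-\Pi P_t=(1-\Pi)JQ_t\nabla$$
has norm $O(e^{-at})$. Property $(\mathrm E_a)$ follows from
$$m_0P_t-m_0\Pi P_t=(m_0-m_0\Pi)(P_t-\Pi P_t).$$

Conversely, assume $(\mathrm E_a)$ and apply it to $m_0=\delta_y$. This gives a measure $\sigma_y$ with
$$\|P_{nL}(y,\cdot)-\sigma_y\|_V\le C2^{-an}\|\delta_y-\sigma_y\|_V<\infty .$$
So $\sigma_y$ is the invariant probability of the fibre of $y$. In particular $\sigma_y=\sigma_{y-L}$. Fix $n_0$ with $C2^{-an_0}\le1/2$. The triangle inequality gives
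$$\|\delta_y-\sigma_y\|_V\le2\|\delta_y-P_{n_0L}(y,\cdot)\|_V\le C'V(y).$$
Hence $\|\nabla P_{nL}\|=O(2^{-an})$, and the same bound holds for $Q_{nL}=\nabla P_{nL}J$. ∎

Put $\alpha=-\lim_{t\to\infty}t^{-1}\log\|Q_t\|$, and write $r(\cdot)$ for the spectral radius. Proposition 7 and (10) give
$$a^*=\max(\alpha,0),\qquad 2^{-\alpha}=r(\mathsf Q). \tag{11}$$

**Proof of Theorem 3.** For $f\ge0$ define
$$R_af(y)=\int_y^\infty e^{\int_y^z(a-b)}f(z)\,dz,\qquad Hf(z)=b(z-L)f(z-L).$$
In logarithmic variables, (5) reads
$$g'+(a-b)g+Hg\le-V,\qquad 0\le g\le CV. \tag{12}$$
Sorting paths by their number of jumps and using Tonelli's theorem gives
$$G:=\int_0^\infty e^{at}Q_tV\,dt=\sum_{m\ge0}(R_aH)^mR_aV,\qquad G=R_a(V+HG).$$

If $a<\alpha$, then $G\le CV$. The last identity shows that $G$ is locally Lipschitz and satisfies the differential inequality in (12) with equality.

Conversely, let $g$ satisfy (12). Multiply the inequality at $z$ by $e^{\int_y^z(a-b)}$ and integrate over $[y,Z]$. Drop the nonnegative boundary term at $Z$ and let $Z\to\infty$. This gives $g\ge R_a(V+Hg)$. Iterating, $G\le g\le CV$.

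Let $C_1=\sup_{u\le1}\|Q_u\|$. By positivity, $Q_tV\le C_1Q_sV$ whenever $0\le t-1\le s\le t$. Integrating in $s$ gives $e^{a(t-1)}Q_tV\le C_1G\le C_1CV$. Hence $\alpha\ge a$.

Finally, $2g$ satisfies (12) with $a+1/(2C)$ in place of $a$ and $2C$ in place of $C$. So $\alpha>a$. ∎

## 4. The constant $\kappa$

The matrices $\mathsf P,\mathsf Q$ act on complex row vectors in $\ell^1_V(\Lambda)$. Their adjoints act on columns $f$ with $\sup|f|/V<\infty$. We write $r_{\rm ess}$ for the essential spectral radius. Outside the closed disc of that radius, the spectrum consists of isolated eigenvalues of finite algebraic multiplicity, and these are the same for both actions.

**Lemma 8.** Assume $\kappa>0$. Then:

1. $r_{\rm ess}(\mathsf P)=r_{\rm ess}(\mathsf Q)\le2^{-\kappa}$.
2. In $\{|\zeta|>2^{-\kappa}\}$, the eigenvalues of $\mathsf P$ are those of $\mathsf Q$ together with one copy of $1$, counted with algebraic multiplicity.
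3. $r(\mathsf Q)<1$.

*Proof.* The ratio $V(y-L)/V(y)$ tends to $2^p$ at $-\infty$ and to $2^{-q}$ at $+\infty$. So (9) gives $\limsup_{|y|\to\infty}\mathcal L_bV/V\le-\kappa$. For $0<a<\kappa$ there is therefore $K\ge0$ with $\mathcal L_bV\le-a(V-K)$. Applying (8) to $V-K$ gives
$$P_tV\le e^{-at}V+K.$$
Thus $\mathsf P$ is power bounded. Moreover, setting finitely many of its rows to zero reduces its norm below $2^{-a}+\varepsilon$, for any $\varepsilon>0$. Hence $r_{\rm ess}(\mathsf P)\le2^{-\kappa}$.

The space of columns is the direct sum of the constants and the range of $J$. By Lemma 6, $\mathsf P$ is block triangular in this decomposition. Its diagonal blocks are $1$ and an operator similar to $\mathsf Q$. This proves 1 and 2.

Let $v\mathsf P=\zeta v$ with $v\ne0$ and $|\zeta|=1$. Then $|v|\mathsf P\ge|v|$, and both sides have the same mass, so they are equal. Thus $|v|$ is a multiple of the unique invariant probability $\sigma$.

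Since $B_\infty>0$, we can fix a large $z$ with $\sigma(z)>0$ and $\mathsf P(z,z)>0$. Equality holds in the triangle inequality for $\zeta v(z)=\sum_yv(y)\mathsf P(y,z)$. So $\zeta v(z)$ and $v(z)$ have the same argument, and $\zeta=1$.

No such eigenvector vanishes at $z$, so the eigenspace has dimension one. Power boundedness excludes a Jordan block. Statement 3 now follows from 2. ∎

**Lemma 9.** Suppose $B$ has limits at $0$ and $\infty$, and fix $t\ge0$. Let $K$ be a kernel whose rows at $y\in\Lambda$ are supported in $\Lambda+t$ and have the form $K(y,z)=\sum_{j=0}^n\phi_j(y)\psi_j(z)$. Assume $|\phi_j|\le CV$ and $\sum_{z\in\Lambda+t}|\psi_j(z)|V(z)<\infty$. Then $\|P_t-K\|\ge e^{-\kappa t}$.

*Proof.* Let $f_M=V\mathbf 1_{\{|z|>M\}}$. Then $\sup_{y\in\Lambda}|Kf_M(y)|/V(y)\to0$ as $M\to\infty$.

For fixed $m$, formula (6) gives $P_t(y,y+t-mL)\to e^{-B_0t}(B_0t)^m/m!$ as $y\to-\infty$. By Fatou's lemma, for every $M$,
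$$\liminf_{y\to-\infty}\frac{P_tf_M(y)}{V(y)}\ge\sum_{m\ge0}e^{-B_0t}\frac{(B_0t)^m}{m!}e^{-pt}2^{pm}=e^{-[p-(2^p-1)B_0]t}.$$
If $B_\infty<\infty$, the same argument at $+\infty$ gives the lower bound $e^{-[(1-2^{-q})B_\infty-q]t}$. One of these bounds equals $e^{-\kappa t}$. Let $M\to\infty$. ∎

## 5. The isolated eigenvalues are positive and simple

In this section assume (S). Let $T$ be $\mathsf P$ or $\mathsf Q$, and let $d$ be the corresponding function $b$ or $b(\cdot-L)$. The support of $d(y)\,dy$ is $\{y\ge y_0\}$ for some $y_0\in[-\infty,\infty)$. Put
$$\Gamma=\{y\in\Lambda:y>y_0-L\}.$$
Paths with a jump from $(-\infty,y_0]$ have total weight zero. Consequently:

- a row of $T$ indexed by $\Gamma$ is supported in $\Gamma$;
- for $y\notin\Gamma$, the only nonzero entry of the row is $T(y,y+L)\le1$.

Let $\Gamma_n$ be the set of tuples $\mathbf y=(y_1<\dots<y_n)$ in $\Gamma$. For a bounded matrix $A$ on $\ell^1_V(\Gamma)$, define its $n$-th compound by
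$$A^{[n]}(\mathbf y,\mathbf z)=\det\big(A(y_i,z_j)\big)_{i,j\le n},\qquad \mathbf y,\mathbf z\in\Gamma_n .$$
This is the matrix of $A^{\otimes n}$ on the antisymmetric elements of $\ell^1(\Gamma^n,V^{\otimes n})$. So it is bounded, and $(AA')^{[n]}=A^{[n]}A'^{[n]}$. We write $T^{[n]}$ for the compound of the restriction of $T$ to $\Gamma$.

**Lemma 10.** The entry $(T^{[n]})^k(\mathbf y,\mathbf z)$ is the total weight of the $n$-tuples of paths $\omega_i$ from $y_i$ to $z_i$, of duration $kL$, that never meet. The matrix $T^{[n]}$ is nonnegative and irreducible, with positive diagonal.

*Proof.* We use the argument of [KM]. Expand $\det(T^d_{kL}(y_i,z_j))$ as a signed integral over tuples of paths. Discard the null set on which two jump times coincide. The differences $\omega_i-\omega_j$ lie in $L\mathbb Z$ and change by one step at a time, so paths that never meet keep their order.

If some paths meet, exactly two meet at the first meeting time. Exchange their continuations after that time. This is an involution that permutes the jump-time coordinates, preserves the product of the weights (6), and reverses the sign. These contributions cancel, which proves the first assertion.

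Now take $k=1$. Place all jumps in disjoint time intervals just before $L$, so close to $L$ that the jumps described below start from positions above $y_0$. Consider three schemes.

- Paths $1,\dots,n$ jump once each, in this order. This leads from $\mathbf y$ to $\mathbf y$.
- The same, but path $i$ does not jump. This raises $y_i$ by $L$.
- The same as the first scheme, followed by a second jump of path $i$. This lowers $y_i$ by $L$.

Whenever the resulting tuple is in $\Gamma_n$, the paths do not meet. Their total weight is positive, because $d$ has positive integral on every subinterval of $(y_0,\infty)$. These moves connect $\Gamma_n$. ∎

By supermultiplicativity and irreducibility, the limit
$$\ell_n(T)=\lim_{k\to\infty}\big[(T^{[n]})^k(\mathbf y,\mathbf y)\big]^{1/k}\in(0,\infty) \tag{13}$$
exists and is independent of $\mathbf y\in\Gamma_n$. It does not involve $V$. Put $\ell_0=1$ and $\tau_n(T)=\ell_n(T)/\ell_{n-1}(T)$.

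**Lemma 11.** Let $T_M$ be the restriction of $T$ to $\{kL:|k|\le M\}$. The $n$-th largest modulus of an eigenvalue of $T_M$ tends to $\tau_n(T)$ as $M\to\infty$. In particular, $\tau_n(T)$ is nonincreasing in $n$.

*Proof.* Points outside $\Gamma$ contribute a nilpotent diagonal block, so we may remove them. The product of the $n$ largest moduli is then the spectral radius $\theta_M$ of $T_M^{[n]}$. These matrices are finite principal submatrices exhausting $T^{[n]}$.

By irreducibility, each entry of $(T^{[n]})^k$ has exponential growth rate at most $\ell_n$. So $\theta_M\le\ell_n$. Conversely, $\theta_M^k\ge(T_M^{[n]})^k(\mathbf y,\mathbf y)$, and the right side increases to $(T^{[n]})^k(\mathbf y,\mathbf y)$. Thus $\theta_M\to\ell_n$. Take ratios for consecutive values of $n$. ∎

The matrix used in (2) has entries $2^{i-k}\mathsf P(iL,kL)$, so it is similar to $\mathsf P_M$. This proves that the limits (2) exist, with
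$$2^{-a_j}=\tau_{j+1}(\mathsf P). \tag{14}$$

We need a standard form of the Perron–Frobenius theorem, and include its proof.

**Lemma 12.** Let $U$ be a nonnegative irreducible matrix with positive diagonal, bounded on a weighted $\ell^1$ space, with $r:=r(U)>r_{\rm ess}(U)$. Then $r$ is an algebraically simple eigenvalue and is the only spectral value of modulus $r$. Also $U^k(o,o)^{1/k}\to r$ for every index $o$.

*Proof.* The spectral radius of a positive operator belongs to its spectrum [Sch, V.4.1]. So $r$ is a pole of the resolvent. The leading Laurent coefficient is a nonzero nonnegative matrix $Z$ with $ZU=UZ=rZ$. A nonzero row $u$ and a nonzero column $h$ of $Z$ are eigenvectors, and they are strictly positive by irreducibility.

Let $vU=\zeta v$ with $|\zeta|=r$ and $v\neq0$. Then $|v|U\ge r|v|$, and pairing with $h$ gives equality. Hence $v$ vanishes nowhere. As in Lemma 8, the positive diagonal forces $\zeta=r$, and the eigenspace has dimension one.

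Since $\langle u,h\rangle>0$, there is no Jordan block. Therefore $r^{-k}U^k(o,o)\to h(o)u(o)/\langle u,h\rangle>0$. ∎

**Proposition 13.** Assume (S) and $\kappa>0$. The spectrum of $T$ in $\{|\zeta|>2^{-\kappa}\}$ consists exactly of the numbers $\tau_n(T)$ that exceed $2^{-\kappa}$. These numbers are distinct, and each is an algebraically simple eigenvalue.

*Proof.* If $\Gamma\ne\Lambda$, the diagonal block of $T$ on $\Lambda\setminus\Gamma$ is a shift with weights at most $1$. Its $k$-th power has norm $O(2^{-pk})$, and $p\ge\kappa$. So we may replace $T$ by its restriction to $\Gamma$.

Fix $r>2^{-\kappa}$. By Lemma 8, there are finitely many eigenvalues of modulus greater than $r$. List them as $\zeta_1,\dots,\zeta_m$, by decreasing modulus and with algebraic multiplicity. Let $F$ be their spectral projection. Put $A=TF$ and $N=T(1-F)$. Then $T^k=A^k+N^k$ for $k\ge1$, and $r(N)\le r$.

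The projection $F^{[n]}$ has finite rank and commutes with $T^{[n]}$. Its range is the $n$-th exterior power of the range of $F$. There the eigenvalues of $T^{[n]}$, with multiplicity, are the products $\zeta_{i_1}\cdots\zeta_{i_n}$ with $i_1<\dots<i_n$. In particular, $r(A^{[i]})=|\zeta_1\cdots\zeta_i|$ for $i\le m$.

Expand $(A^k+N^k)^{\otimes n}$ and apply it to an antisymmetric vector. In a term with $i$ factors $A^k$, apply the factors $N^k$ first. The result is still antisymmetric in the other $i$ variables. This gives
$$\big\|(T^{[n]})^k(1-F^{[n]})\big\|=\big\|(T^k)^{[n]}-(A^k)^{[n]}\big\|\le\sum_{i=0}^{n-1}\binom ni\big\|(A^{[i]})^k\big\|\,\|N^k\|^{n-i}.$$
Since all $|\zeta_i|>r$, it follows that
$$r\big(T^{[n]}(1-F^{[n]})\big)\le|\zeta_1\cdots\zeta_{n-1}|\,r\qquad(1\le n\le m+1). \tag{15}$$

For $n\le m$, this shows that $r(T^{[n]})=|\zeta_1\cdots\zeta_n|>r_{\rm ess}(T^{[n]})$. By Lemmas 10 and 12, $\zeta_1\cdots\zeta_n=\ell_n(T)$, and this eigenvalue is simple and strictly dominant. Hence $\zeta_n=\tau_n(T)$. For $n<m$, comparison with the eigenvalue $\zeta_1\cdots\zeta_{n-1}\zeta_{n+1}$ gives $\zeta_n>|\zeta_{n+1}|$.

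For $n=m+1$ we have $F^{[n]}=0$. So (15) gives $\ell_{m+1}\le r\ell_m$, that is, $\tau_{m+1}(T)\le r$. The $\tau_n$ are nonincreasing, and $r>2^{-\kappa}$ was arbitrary, so the proof is complete. ∎

## 6. Proofs of Theorems 2 and 1

**Proof of Theorem 2.** *Part 1.* If $\kappa>0$, then $a^*>0$ by Lemma 8 and (11).

Assume also (S). By Lemma 8, Proposition 13 and (14), the spectrum of $\mathsf P$ in $\{|\zeta|>2^{-\kappa}\}$ consists of the distinct, isolated, simple eigenvalues $2^{-a_j}$ with $a_j<\kappa$. The largest is $1$, so $a_0=0$. Removing it gives the corresponding spectrum of $\mathsf Q$. By (11),
$$a^*=a_1\ \text{ if }a_1<\kappa,\qquad a^*\ge\kappa\ \text{ otherwise}. \tag{16}$$

For $a_j<\kappa$, choose real right and left eigenvectors $h_j,u_j$ of $\mathsf P$ with $\langle u_j,h_j\rangle=1$. Let $0\le a<\kappa$. After removing the eigenvalues with $a_j\le a$, the remaining spectral radius is less than $2^{-a}$. Thus
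$$\Big\|\mathsf P^n-\sum_{a_j\le a}2^{-a_jn}\,h_j\otimes u_j\Big\|\le C2^{-an}. \tag{17}$$

For $s,s'\in[0,L)$, $y\in\Lambda-s$ and $z\in\Lambda+s'$, define
$$\phi_j(y)=e^{a_js}\sum_{y'\in\Lambda}P_s(y,y')h_j(y'),\qquad \psi_j(z)=e^{a_js'}\sum_{z'\in\Lambda}u_j(z')P_{s'}(z',z).$$
These are Borel functions on $\mathbb R$ extending $h_j$ and $u_j$. By Lemma 6, $|\phi_j|\le CV$, and the sums of $|\psi_j|V$ over fibres are uniformly bounded.

Insert (17) into (10). Since $t=s+nL+s'$, we obtain for all $y$ and all $t\ge L$
$$\sum_{z\in y+t+\Lambda}\Big|P_t(y,z)-\sum_{a_j\le a}e^{-a_jt}\phi_j(y)\psi_j(z)\Big|\,V(z)\le C_ae^{-at}V(y).$$
For $t<L$ this holds after increasing $C_a$. Integrating against $|m_0|$ gives (4), with the modes defined by
$$\Phi_j(x)=x\,\phi_j(\log x),\qquad \Psi_j(x)=\psi_j(\log x)/x .$$

*Parts 2 and 3.* Part 3 is Lemma 9. If $(\mathrm E_a)$ holds, the rows of $\Pi P_t$ indexed by $\Lambda$ are all equal. Lemma 9 and Proposition 7 then give $e^{-\kappa t}\le Ce^{-at}$ for all $t$, so $a\le\kappa$. Together with part 1 and (16), this proves part 2. ∎

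**Proof of Theorem 1.** Here $\kappa=p=1-r_1$. The $a_j$ are finite and independent of $p$, and $p>0$ is arbitrary. So Theorem 2 shows that they increase strictly to $\infty$, and it gives parts 1 and 2.

For part 3, fix $n\ge1$. Apply Lemma 8 and Proposition 13 with a weight for which $p>a_n$. They give $\tau_j(\mathsf Q)=2^{-a_j}$ for $1\le j\le n$. Hence
$$\frac{\ell_n(\mathsf Q)}{\ell_n(\mathsf P)}=\frac{2^{-(a_1+\dots+a_n)}}{2^{-(a_0+\dots+a_{n-1})}}=2^{-a_n}. \tag{18}$$

Compute both limits (13) at the same tuple $\mathbf y$ with large coordinates, using Lemma 10. Paths from $\mathbf y$ to $\mathbf y$ of duration $kL$ have exactly $nk$ jumps in total. Their weights for $\mathsf Q$ and $\mathsf P$ differ only in the factor attached to each jump, which is $b(\cdot-L)$ for $\mathsf Q$ and $b$ for $\mathsf P$.

If $B(2x)\ge2^\gamma B(x)$, then $b(\cdot-L)\le2^{-\gamma}b$. Therefore
$$(\mathsf Q^{[n]})^k(\mathbf y,\mathbf y)\le2^{-\gamma nk}\,(\mathsf P^{[n]})^k(\mathbf y,\mathbf y),$$
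and (18) gives $a_n\ge n\gamma$. The opposite hypothesis reverses these inequalities and gives $a_n\le n\gamma$.

It remains to prove $(\mathrm E_a)$ at the endpoint $a=\min(\gamma,p)$, for the given weight, when $B(2x)\ge2^\gamma B(x)$.

*Case $\gamma<p$.* The spectrum of $\mathsf Q$ in $\{|\zeta|>2^{-p}\}$ consists of simple positive eigenvalues, each at most $2^{-\gamma}$. So $\|\mathsf Q^n\|=O(2^{-\gamma n})$, and Proposition 7 applies.

*Case $p\le\gamma$.* Now $b(\cdot-L)\le2^{-p}b$, so (6) gives
$$Q_t(y,z)\le e^{-p(y+t-z)}P_t(y,z).$$
Let $W(y)=e^{(p+q)y}$. Since $b\to\infty$ at $+\infty$, there is $K\geq0$ with
$$\mathcal L_bW=\big(p+q-(1-2^{-p-q})b\big)W\le-(W-K).$$
By (8), $P_tW\le W+K$. Consequently
$$Q_tV(y)\le e^{-p(y+t)}P_t(1+W)(y)\le(1+K)e^{-pt}V(y),$$
and Proposition 7 applies again. ∎

**A bounded example.** Let $B=\beta\mathbf 1_{[1,\infty)}$, so that $\kappa=\min\{p,(1-2^{-q})\beta-q\}$. Take $g(y)=\max(e^{-py},e^{qy})$, which is comparable to $V$. The ratio $\mathcal L_{b(\cdot-L)}g/g$ equals $-p$ on $(-\infty,0)$, $q-\beta$ on $(0,L)$, and $q-(1-2^{-q})\beta$ on $(L,\infty)$. By (8), $Q_tg\le e^{-\kappa t}g$. By Proposition 7 and Theorem 2, $(\mathrm E_a)$ holds exactly for $0<a\le\kappa$.

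## 7. Proof of Theorem 4

We show that both statements are equivalent to the following one.

$(*)$ The chain $P_L$ has an invariant probability on some fibre.

Statement 2, applied to $m_0=\delta_0$, implies $(*)$.

Suppose $(*)$ fails. By the theory of countable Markov chains, $P_{nL}(y,z)\to0$ for all $y,z$. A compact set $K$ meets each fibre in finitely many points. Dominated convergence then gives $mP_{nL}(K)\to0$ for every probability $m$, so no probability is invariant. Hence statement 1 implies $(*)$.

Now assume $(*)$. The kernel $P_t$ maps an invariant probability on $y+\Lambda$ to an invariant probability on $y+t+\Lambda$. So each fibre $y+\Lambda$ has a unique invariant probability $\sigma_y$, and $\sigma_yP_t=\sigma_{y+t}$.

The description of $\Gamma$ in Section 5, and Lemma 10 with $n=1$, apply to every fibre. Thus each fibre consists of a closed irreducible aperiodic class and of points that lead to it deterministically. The convergence theorem for countable chains gives $P_{nL}(y,\cdot)\to\sigma_y$ in total variation. In particular, the function
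$$\pi(z):=\sigma_z(\{z\})/L=\lim_{n\to\infty}P_{nL}(z,z)/L$$
is Borel.

The total variation norm of $P_t(y,\cdot)-\sigma_{y+t}=(\delta_y-\sigma_y)P_t$ is nonincreasing in $t$, so it tends to $0$. By dominated convergence, for every finite signed measure $m_0$,
$$\Big\|m_0P_t-\int\sigma_{y+t}\,m_0(dy)\Big\|_{TV}\longrightarrow0,\qquad\text{where }\ \sigma_y=L\sum_{z\in y+\Lambda}\pi(z)\delta_z. \tag{19}$$
This proves statement 2.

The probability $\pi(z)\,dz=L^{-1}\int_0^L\sigma_y\,dy$ is invariant under every $P_t$, which proves statement 1. By (19), any invariant probability $m$ equals $\int\sigma_{y+t}\,m(dy)$ for all $t$. Averaging over $t\in[0,L]$ gives $m=\pi(z)\,dz$. So $\nu$ is unique, with density $\mathcal U(x)=x^{-2}\pi(\log x)$. In the variable $x$, (19) is the stated formula for $\rho_t$.

Finally, evaluate $\sigma_zP_t=\sigma_{z+t}$ at the point $z+t$, and cut paths at their last jump. This gives
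$$\pi(z+t)=\pi(z)e^{-\int_0^tb(z+u)du}+\int_0^t(b\pi)(z+s+L)\,e^{-\int_s^tb(z+u)du}\,ds$$
for all $z$ and all $t\ge0$. Since $\pi\le1/L$ and $b$ is locally bounded, $\pi$ is continuous. So is $\mathcal U$. ∎
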